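# LARGE MIXING ANGLES AND SEESAW MECHANISM: THE MINIMAL AMOUNT OF TUNING

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lavignac, Masina and Savoy proposed three see-saw patterns as natural sources of two large lepton mixings, each with its own estimate of $U_{e3}$. We determine, up to constant factors, the least tuning with which any see-saw can reproduce given neutrino masses and mixings with two large angles. Nearly degenerate spectra are treated separately and are always tuned. The number of right-handed neutrinos, their mass matrix and all phases are arbitrary, and three of them suffice to reach the minimum. We then obtain necessary and sufficient conditions for the absence of tuning, both on the low energy parameters, where $U_{e3}$ is bounded on two sides, and on the Dirac and Majorana matrices. For three right-handed neutrinos with Majorana or Dirac-pair masses, exactly three patterns survive. For the measured parameters and inverted ordering, the summed logarithmic sensitivity of the solar splitting has a sharp lower bound of about 100.

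## 1 Introduction

Oscillation experiments [1, 2] find two large lepton mixing angles, a smaller third one, and a solar splitting $m_\odot^2$ some thirty times below the atmospheric splitting $m_@^2$. In the see-saw mechanism, ${\cal M}=Y^TM^{-1}Y$, where the Higgs vacuum value is absorbed in $Y$. Generic matrices $Y$ and $M$ do not give large angles together with a small ratio $r=m_\odot^2/m_@^2$. One would like to know which ones do so without tuning.

Lavignac, Masina and Savoy [3] addressed this question using right-handed neutrino dominance [4] and approximate $L_e-L_\mu-L_\tau$ symmetry [5]. They singled out two patterns for the normal ordering (Hi) and one for the inverted ordering (iH), and estimated $U_{e3}$ in each. Sequential dominance was analysed further in [6]. These arguments start from a chosen pattern, so they leave open whether another see-saw could evade the estimates.

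The closest general results concern a single mass matrix with independent entries. Marzocca and Romanino [7] characterized stable hierarchical matrices by the absence of cancellations in their minors. Domcke and Romanino [8] found the light neutrino textures with a stable solar splitting as $r\to0$, and estimated the tuning needed for a non-maximal angle in a degenerate pair. We borrow from them the use of finite variations and of minors. Their classification does not cover the see-saw, which correlates the entries of ${\cal M}$ and can thereby protect a small determinant.

In this paper we solve the problem for the see-saw itself. In Section 2 we define the tuning $\Delta$ as the inverse of the accuracy required of the entries of $Y$ and $M$. In Section 3 we show that its infimum over all see-saws with a given ${\cal M}$ is, within constant factors,

$$
F=1+\frac{|a|+|U_{e3}|}{\epsilon}+\frac{\rho\,|b|}{|U_{e3}|},\qquad
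\epsilon=\frac{m_\odot^2}{m_2^2},\qquad \rho=\min\Big(\frac{m_2}{m_3},\frac{m_3}{m_2}\Big). \tag{1}
$$

Here $m_2a$ and $m_2b$ are the 11 and 12 entries of the solar block of ${\cal M}$. The bounds on $U_{e3}$ of [3] thus hold for every untuned see-saw. They are not sufficient, and (1) supplies the missing conditions.

In Section 4 we characterize all untuned pairs $(Y,M)$ and show in what sense three patterns exhaust the possibilities. Section 5 contains a bound with exact constants, which we apply to the data. We conclude in Section 6.

## 2 Accounting for Robustness

### 2.1 The See-Saw Parameters

As in [3], we use the tree-level formula and the charged lepton mass basis. There are $N$ right-handed neutrinos, and $M$ is any invertible complex symmetric matrix. We write ${\cal M}=U^*{\rm diag}(m_i)U^\dagger$, with $m_1<m_2$ the pair closest in squared mass. We set $m_@^2=m_{\max}^2-m_{\min}^2$ and $s=|U_{e3}|$.

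A *perturbation of size* $\eta$ multiplies each independent entry of $Y$ and $M$ by its own complex factor $1+\lambda$, with $|\lambda|\le\eta$. We define $1/\Delta$ as the supremum of those $\eta\le1/2$ for which every such perturbation leaves $M$ invertible and changes each of

$$
m_\odot^2,\quad m_@^2,\quad m_2,\quad \tan\theta_{12},\quad\tan\theta_{23},\quad s \tag{2}
$$

by at most a factor of two. A family of see-saws is *robust* if $\Delta$ stays bounded. Rescaling a right-handed field changes neither ${\cal M}$ nor $\Delta$, so the heavy mass scale plays no role.

Fix $\kappa>0$. We consider all data with

$$
\sin2\theta_{12},\ \sin2\theta_{23}\ge\kappa,\qquad 0<s\le\tfrac15,\qquad 0<r\le\tfrac1{12},\qquad m_@^2\ge\kappa\, m_{\max}^2 . \tag{3}
$$

The notation $X\lesssim X'$, or $X=O(X')$, means $|X|\le CX'$ with $C$ depending only on $\kappa$. We write $\asymp$ when this holds in both directions. The estimates of Sections 2.2, 2.3 and 3.1 need only $s\le2/5$ and $r\le1/3$, so they also apply to perturbed data.

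The last condition in (3) loses no robust family. Multiplying the column $\alpha$ of $Y$ by $e^t$ gives

$$
dm_i^2/dt=4|U_{\alpha i}|^2m_i^2 . \tag{4}
$$

Take $\alpha=e$, $0\le t<\ln(1+1/\Delta)$ and $q=m_3^2-(m_1^2+m_2^2)/2$. Along this path $s\le2/5$, so

$$
dq/dt\le(6s^2-2)m_{\max}^2+2m_@^2\le-m_{\max}^2(0)+4m_@^2(0).
$$

Since $|q|\le m_@^2$, the total decrease of $q$ is at most $3m_@^2(0)$. Hence $m_{\max}^2/m_@^2\le4+3/\ln(1+1/\Delta)$, and nearly degenerate spectra are always tuned.

### 2.2 Parameters for ${\cal M}$

We follow [3] in rotating away $\theta_{23}$ and $\theta_{13}$. Let $O$ be the orthogonal matrix with columns

$$
f=(c_{13},-s\,s_{23},-s\,c_{23}),\quad g=(0,c_{23},-s_{23}),\quad w=(s,c_{13}s_{23},c_{13}c_{23}).
$$

After rephasing the three flavours one has exactly

$$
O^T{\cal M}O=\begin{pmatrix}m_2B&0\\0&m_3\end{pmatrix},\qquad B=\begin{pmatrix}a&b\\b&c\end{pmatrix}. \tag{5}
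$$

In terms of the Majorana phase $\varphi=2\arg(U_{e2}/U_{e1})$,

$$
m_2|a|=|m_1c_{12}^2+m_2s_{12}^2e^{i\varphi}|,\qquad m_2|b|=s_{12}c_{12}|m_1-m_2e^{i\varphi}|,
$$

and $m_2|c|=|m_2c_{12}^2+m_1s_{12}^2e^{i\varphi}|$. Together with $\|B\|=1$, these give

$$
|c|,\ |\cos2\theta_{12}|\le|a|+\epsilon,\qquad |b|\ge\kappa\epsilon/4,\qquad |a|+|b|+|c|\ge1,\qquad |a|^2+|b|^2\ge s_{12}^2 . \tag{6}
$$

The solar parameters are contained in the traceless part of $B^\dagger B$, which we represent by

$$
\Sigma=\big(|c|^2-|a|^2,\ 2(\bar ab+\bar bc)\big)\in\mathbb R\times\mathbb C . \tag{7}
$$

Its length is $\epsilon$ and its first component is $\epsilon\cos2\theta_{12}$.

### 2.3 Response to Finite Perturbations

We need estimates that are uniform as $s$, $\rho$ and $\epsilon$ tend to zero. They rest on a consequence of Taylor's formula. Let $G(x,y)$ be smooth near a compact set, where $x$ and $y$ are groups of coordinates. If $G$ vanishes for $x=0$, then on that set, and for small displacements,

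$$
|G|\lesssim|x|,\qquad |\delta G|\lesssim|\delta x|+|x|\,|\delta y| . \tag{8}
$$

If $G$ vanishes both for $x=y_1=0$ and for $x=y_2=0$, then $|G|\lesssim|x|+|y_1||y_2|$. To see this, integrate a first or a mixed second derivative near the zero set. Away from it the bounds are trivial.

Consider matrices of the form

$$
{\cal M}'/m_{\max}=\rho P+zz^T\quad{\rm(Hi)},\qquad {\cal M}'/m_{\max}=P+\rho zz^T\quad{\rm(iH)}, \tag{9}
$$

with $P$ symmetric and close to $(f,g)B(f,g)^T$, and $z$ close to $w$. The closure of the allowed range of $(\theta_{23},s,a,b,c,\rho)$ is compact. On it the third level is isolated, because $|m_3^2-m_{1,2}^2|\ge\frac23\kappa m_{\max}^2$. The corresponding unit eigenvector $W$ of ${\cal M}'^\dagger{\cal M}'$, with $W_\tau>0$, is therefore smooth in $(\rho,P,z)$.

Let $V_1$ be the normalized projection of the electron direction orthogonal to $W$, and let $V_2=\overline{W\times V_1}$. The frame $V=(V_1,V_2)$ is smooth and equals $(f,g)$ at the unperturbed point. Define $B'=V^T{\cal M}'V/m_2$, with $m_2$ unperturbed, and build $\Sigma$ from $B'$ as in (7). Its length gives the perturbed $m_\odot^2$, and its direction gives the perturbed $\theta_{12}$.

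In both orderings,

$$
B'=V^TPV+\rho\times({\rm smooth}). \tag{10}
$$

For (iH) this is immediate. For (Hi) the second term is $(V^Tz)(V^Tz)^T/\rho$. At $\rho=0$ one has $W\propto\bar z$ and $V^Tz=0$, so $V^Tz$ is $\rho$ times a smooth function, and (10) follows.

At the unperturbed point $V^Tw=0$, so to first order

$$
\delta B=V^T\delta P\,V+\Omega^TB+B\,\Omega ,\qquad \Omega=V^\dagger\delta V=-\Omega^\dagger . \tag{11}
$$

The terms in $\Omega$ only rotate $\Sigma$, and contribute $O(\epsilon)$ to its derivative.

We now specialize to the family

$$
P=\tilde a\,\tilde f\tilde f^T+\tilde b\,(\tilde f\tilde g^T+\tilde g\tilde f^T)+\tilde c\,\tilde g\tilde g^T,\qquad z=\tilde w . \tag{12}
$$

A tilde means that each number, or each flavour component, is multiplied by its own factor $1+\lambda$. Three facts hold for all small $\lambda$.

(i) If $s=b=0$, the electron decouples and $W_e=0$.

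(ii) If $s=\rho=0$, again $W_e=0$. For (Hi), $W\propto\bar z$. For (iH), $W$ is the vector of the $\mu\tau$ plane annihilated by $\tilde g^T$, as in [9].

(iii) If $a=c=s=\rho=0$, then $V_1$ is the electron direction and $B'$ is off-diagonal, so $\Sigma=0$.

Moreover, by (11), the first derivative of $\Sigma$ at $\lambda=0$ vanishes for $a=c=s=0$, whatever $\rho$ is.

Apply (8) and its product version to the derivatives $\partial$ with respect to $\lambda$. Put $A=|a|+|c|+s$, and note that $\rho\le A+\rho|b|$ by (6). One obtains

$$
|\partial W_e|,\ |\partial^2W_e|\lesssim s+\rho|b|,\qquad
|\partial\Sigma|_{\lambda=0}\lesssim A,\qquad |\partial^2\Sigma|\lesssim A+\rho|b| . \tag{13}
$$

## 3 The Minimal Amount of Tuning

### 3.1 A Bound for Every See-Saw

Whatever $N$ and $M$ are, one may rescale the columns of $Y$. This gives ${\cal M}\to(1+td){\cal M}(1+td)$ with $d$ real and diagonal, which belongs to the family (12). The first-order effect is known from renormalization group studies [10]. We need it in a form that holds for all phases, and (13) then controls the remainder.

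Let $E=O^TdO$, and let a dot denote $d/dt$ at $t=0$. The first term of (11) is $E'B+BE'$, where $E'$ is the upper $2\times2$ block of $E$.

For $d={\rm diag}(1,0,0)$ one has $E'={\rm diag}(c_{13}^2,0)$, and hence

$$
\dot\Sigma_{(1)}=4c_{13}^2\,(-|a|^2,\ \bar ab)+O(\epsilon).
$$

By (6), $|a|+|c|\lesssim|\dot\Sigma_{(1)}|+\epsilon$.

For $d={\rm diag}(0,\cot\theta_{23},-\tan\theta_{23})$ one finds

$$
E=\begin{pmatrix}0&-s&0\\-s&2\cot2\theta_{23}&c_{13}\\0&c_{13}&0\end{pmatrix},\qquad
\dot\Sigma_{(2)}=(0,\,-8s|b|^2)+O(|a|+|c|+\epsilon).
$$

Since $1-|b|^2\le2(|a|+|c|)$, the two results combine into

$$
A\lesssim|\dot\Sigma_{(1)}|+|\dot\Sigma_{(2)}|+\epsilon . \tag{14}
$$

The second rescaling also moves $U_{e3}$. It generates in (5) an off-diagonal column $t\beta$, with $\beta=c_{13}(m_2B+m_3)e_2$ and $e_2=(0,1)^T$. By first-order perturbation theory, the components of $\dot W$ along $(f,g)$ are

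$$
(m_3^2-m_2^2\bar BB)^{-1}(m_2\bar B\beta+m_3\bar\beta)=c_{13}(2m_3\psi-e_2),
$$

where $\psi=(m_3^2-m_2^2\bar BB)^{-1}(m_2\bar B+m_3)e_2$. The component along $w$ is bounded, so $\dot W_e=2c_{13}^2m_3\psi_1+O(s)$.

Direct substitution shows that $m_3\bar\psi-m_2B\psi=e_2$. The two components of this equation give

$$
m_2|b|\,|\psi_2|\le2m_{\max}|\psi_1|,\qquad 1\le m_{\max}(|\psi_1|+2|\psi_2|).
$$

Multiplying the second inequality by $m_2|b|$ yields $m_2|b|\le5m_{\max}^2|\psi_1|$. As $\rho=m_2m_3/m_{\max}^2$, we have for all phases

$$
\rho|b|\lesssim|\dot W_e|+s . \tag{15}
$$

Suppose now that rescalings of size $\eta\le1/2$ raise $m_\odot^2$ and $s$ by at most a factor of four. Take $t_1=\gamma_1\eta$, with $\gamma_1$ a small constant. Taylor's formula for $W_e$, with (13) and (15), gives

$$
t_1\rho|b|\lesssim s+t_1^2\rho|b| .
$$

For $\gamma_1$ small enough the last term is absorbed, and $t_1\rho|b|\lesssim s$.

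Next take $t_2=\gamma_2t_1$. Then $t_2\rho|b|\lesssim\gamma_2s\le\gamma_2A$. Taylor's formula for $\Sigma$, with (13) and (14), gives

$$
t_2A\lesssim\epsilon+t_2^2(A+\rho|b|)\lesssim\epsilon+\gamma_2\,t_2A .
$$

For a small enough constant $\gamma_2$ this implies $t_2A\lesssim\epsilon$. The two bounds together read

$$
\eta F\lesssim1 . \tag{16}
$$

Thus every see-saw has $\Delta\gtrsim F$, with a constant independent of $N$. Only the measured quantities $m_\odot^2$ and $|U_{e3}|$ were required to be stable.

### 3.2 See-Saw Realizations of the Minimum

Suppose first that $m_1\ge m_2/2$, which is always true for (iH). Take the rows of $Y$ to be $\sqrt{m_2}f$, $\sqrt{m_2}g$ and $\sqrt{m_3}w$, and take $M=B^{-1}\oplus1$. Since $|\det B|\ge1/2$, a small perturbation of $M$ multiplies each entry of $B$ by $1+O(\eta)$. All perturbations therefore lie in the family (12).

We have $A\le2\epsilon F$ and $\rho|b|\le sF\le\epsilon F^2$, so (13) gives

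$$
|\delta\Sigma|/\epsilon\lesssim\eta F+\eta^2F^2,\qquad |\delta W_e|/s\lesssim\eta F . \tag{17}
$$

These bounds control $m_\odot^2$, $\tan\theta_{12}$ and $s$. By smoothness, the other three quantities in (2) change by relative amounts $O(\eta)$. Hence $\Delta\lesssim F$.

If $m_1<m_2/2$, the ordering is normal, $\epsilon\ge3/4$ and $|b|\gtrsim1$. Take $M=1$ and $Y={\rm diag}(\sqrt{m_i})\,U^\dagger$, the choice known as form dominance [11]. The perturbed matrix has the form (9), with $\delta P,\delta z=O(\eta)$ and $\delta z_e=O(\eta s)$. Since $W_e$ vanishes for $\rho=z_e=0$, eq. (8) gives $|\delta W_e|\lesssim\eta(s+\rho)$. Also $|\delta\Sigma|\lesssim\eta$. So (17) holds again, and $\Delta\lesssim F$.

This establishes our first result. *For all data in the range (3), with either ordering and any phases,*

$$
\boxed{\ \inf_{N,\,Y,\,M}\Delta\ \asymp\ 1+\frac{|a|+|U_{e3}|}{\epsilon}+\frac{\rho|b|}{|U_{e3}|}\ } \tag{18}
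$$

*and the same is true if the infimum is restricted to $N=3$.* Additional singlets can reduce the tuning by at most a constant factor.

### 3.3 Robust Spectra

From (6), $1\le|b|+2|a|+\epsilon\lesssim|b|F$. A bounded $F$ therefore implies $|b|\asymp1$. It follows that *a robust see-saw exists if and only if*

$$
|a|\lesssim\epsilon\qquad{\rm and}\qquad \rho\ \lesssim\ |U_{e3}|\ \lesssim\ \epsilon . \tag{19}
$$

Here and below, the constants in such equivalences also depend on the bound assumed on the other side. The first condition implies $|\cos2\theta_{12}|\lesssim\epsilon$. There are three regimes.

| Spectrum | Allowed range of $s$ | Solar sector |
|---|---|---|
| (Hi), $m_2\asymp m_\odot$ | $m_\odot/m_@\lesssim s$ | no condition |
| (Hi), $m_2\gg m_\odot$ | $m_2/m_@\lesssim s\lesssim m_\odot^2/m_2^2$ | $a,\ \cos2\theta_{12}=O(m_\odot^2/m_2^2)$ |
| (iH) | $m_3/m_@\lesssim s\lesssim r$ | $a,\ \cos2\theta_{12}=O(r)$ |

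The lower limits for (Hi), the upper limit for (iH) and the near-maximal solar angle were obtained in [3] within particular patterns. For instance, $m_1=0$ gives $|b|=\frac12\sin2\theta_{12}$, and the last term of (18) reproduces the double dominance estimate. These limits now hold without any assumption on the pattern.

The two opposite limits close the allowed windows and constrain the masses. If $|b|\ge1/2$, then $F\ge s/\epsilon+\rho/(2s)\ge\sqrt{2\rho/\epsilon}$. Otherwise (6) gives $F\gtrsim1/\epsilon$. In either case $\Delta^2\gtrsim\rho/\epsilon$, that is,

$$
m_2^3\lesssim\Delta^2\,m_\odot^2\,m_@\quad{\rm(Hi)},\qquad m_3\lesssim\Delta^2\,m_\odot^2/m_@\quad{\rm(iH)} . \tag{20}
$$

For neutrinoless double beta decay, $|{\cal M}_{ee}|=|c_{13}^2m_2a+s^2m_3|\lesssim\Delta\,m_\odot^2/m_2+s^2m_3$.

With the present definition, two assessments of [3] must be revised. The inverted spectrum with $m_3\asymp m_\odot$, admitted there, needs $\Delta\gtrsim r^{-1/4}$. The spectrum with $m_1\asymp m_2\asymp m_\odot$, set aside there as not robust, is as robust as the fully hierarchical one.

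## 4 Patterns for $Y$ and $M$

### 4.1 A General Criterion

We now ask which see-saws are robust. In this section constants may also depend on $N$.

Let $D=\det M$, and let ${\cal A}={\rm adj}\,{\cal M}$ be the matrix of cofactors. Define two matrices of unit norm,

$$
{\rm(Hi)}:\ H=\frac{\cal M}{m_3},\ \ K=\frac{\cal A}{m_2m_3};\qquad
{\rm(iH)}:\ H=\frac{\cal A}{m_1m_2},\ \ K=\frac{\cal M}{m_2}.
$$

By Schur's formula, $D{\cal M}_{\alpha\beta}$ and $D{\cal A}_{\alpha\beta}$ are, up to signs, minors of the full $(N+3)\times(N+3)$ mass matrix. They are thus polynomials in the entries of $Y$ and $M$.

For such a polynomial $p$, let $[p]$ be the sum of the moduli of its distinct monomials. Set $[{\cal M}]_{\alpha\beta}=[D{\cal M}_{\alpha\beta}]/|D|$, and likewise for ${\cal A}$. Dividing by the masses above defines $[H]$ and $[K]$. These are the sizes the entries would have without cancellations in their numerators.

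*A see-saw is robust if and only if (19) holds and, entry by entry,*

$$
[D]\lesssim|D|,\qquad
[H]\lesssim T_s\equiv\begin{pmatrix}s&s&s\\s&1&1\\s&1&1\end{pmatrix},\qquad
[K]\lesssim T_\epsilon\equiv\begin{pmatrix}\epsilon&1&1\\1&\epsilon&\epsilon\\1&\epsilon&\epsilon\end{pmatrix}. \tag{21}
$$

Both orderings thus need the same two textures, a dominant $\mu\tau$ block and an approximate $L_e-L_\mu-L_\tau$. They differ by the exchange of ${\cal M}$ with its matrix of cofactors.

*Necessity.* Conditions (19) were derived above. In the basis (5), ${\cal A}=m_2m_3\,{\rm adj}B\oplus m_2^2\det B$. Hence $H$ equals $ww^T$, up to a phase and terms $O(\rho)$. In the same basis, $K$ consists of $B$ or ${\rm adj}B$ and a third diagonal entry $O(\rho)$. So (19) implies $|H|\lesssim T_s$ and $|K|\lesssim T_\epsilon$ in the flavour basis.

Let $\eta=1/(4\Delta)$. A perturbation of size $\eta$ followed by a rescaling of size $\eta$ has size less than $1/\Delta$. Every perturbed point therefore satisfies the hypothesis leading to (16). It also has $s\le2/5$ and $r\le1/3$, and obeys the rest of (3) with $\kappa/12$ in place of $\kappa$. By continuity its ordering is unchanged. The bounds on $|H|$ and $|K|$ consequently hold on the whole polydisc $|\lambda|\le\eta$, with the unperturbed $s$, $\epsilon$ and normalizations.

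For $\lambda$ in this polydisc, the polynomial $\zeta\mapsto D(\zeta\lambda)$ has degree at most $N$ and no zero with $|\zeta|\le1$. Factorizing it gives $|D(\lambda)|\le2^N|D(0)|$. The polynomials $D$, $DH$ and $DK$ are then bounded on the polydisc by constants times $|D(0)|$, $|D(0)|T_s$ and $|D(0)|T_\epsilon$.

Regard them as polynomials in the variables $1+\lambda$. Their coefficients are exactly the monomials in the definition of $[p]$. On polynomials of bounded degree, the sum of the moduli of the coefficients and the maximum on a fixed polydisc are equivalent norms. This gives (21).

*Sufficiency.* A perturbation changes $p$ by $O(\eta)[p]$. Hence, for small $\eta$, (21) keeps $M$ invertible and gives $|\delta H|\lesssim\eta T_s$ and $|\delta K|\lesssim\eta T_\epsilon$. In particular $m_@^2$ changes by a relative amount $O(\eta)$. So does $m_2$, which equals $\|{\cal A}\|/\|{\cal M}\|$ for (Hi) and $\|{\cal M}\|$ for (iH).

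The largest singular value of $H$ is isolated, and its singular vector is the third column of $U$ or its conjugate. The electron component of this vector vanishes with the electron row of $H$. By (8), $\delta s=O(\eta s)$ and $\delta\theta_{23}=O(\eta)$.

The singular values of $K$ are $1$ and $m_1/m_2$ for the solar pair. The third is $m_1/m_3$ for (Hi) and $m_3/m_2$ for (iH). If $m_1\ge m_2/2$, the third is isolated, so the vector $\Sigma$ built from $K$ is a smooth function of $K$. It has length $\epsilon$ and determines $\theta_{12}$. It vanishes when the entries marked $\epsilon$ in $T_\epsilon$ vanish. By (8), $\delta\Sigma=O(\eta\epsilon)$.

If instead $m_1<m_2/2$, the largest singular value of $K$ is isolated, so $|U_{e1}|$ changes by $O(\eta)$. The ratio $m_1/m_2$ also changes by $O(\eta)$, and $\epsilon\ge3/4$. In both cases all the quantities (2) have relative changes $O(\eta)$, which completes the proof.

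### 4.2 Hierarchical Spectrum

We apply the criterion to the two forms of $M$ that underlie [3], taking $r$ sufficiently small at bounded $\Delta$. These forms are three Majorana masses, or one Majorana mass and a Dirac pair. Normalize the non-zero entries of $M$ to one, call the rows of $Y$ respectively $x,y,z$ or $u,v,z$, and write $x^{\otimes2}=xx^T$. Then

$$
\begin{aligned}
{\cal M}&=xx^T+yy^T+zz^T,&{\cal A}&=(x\times y)^{\otimes2}+(x\times z)^{\otimes2}+(y\times z)^{\otimes2},\\
{\cal M}&=uv^T+vu^T+zz^T,&{\cal A}&=-(u\times v)^{\otimes2}+(u\times z)(v\times z)^T+(v\times z)(u\times z)^T .
\end{aligned}\tag{22}
$$

In both cases $[D]=|D|$.

For (Hi), eq. (20) gives $\rho^3\lesssim r$, so $|{\cal M}_{\mu\tau}|\asymp m_3$. A Dirac pair cannot supply this entry, because $(u_\mu v_\tau)^2$ and $(u_\tau v_\mu)^2$ are monomials of ${\cal A}_{ee}$ and are $O(m_2m_3)$. A Majorana state, say $z$, must supply it. The bound on $[{\cal M}]$ then gives

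$$
|z_\mu|\asymp|z_\tau|\asymp\sqrt{m_3},\qquad |z_e|\lesssim s\sqrt{m_3}. \tag{23}
$$

Now consider the monomials of ${\cal A}_{ee}$, ${\cal A}_{\mu\mu}$ and ${\cal A}_{e\mu}$ that are quadratic in $z_\mu,z_\tau$. They bound every product $x_\alpha x_\beta$, $y_\alpha y_\beta$ or $u_\alpha v_\beta$ by a constant times $m_2(T_\epsilon)_{\alpha\beta}$. Two patterns result.

1) *Majorana solar sector.* All $x_\alpha^2$ and $y_\alpha^2$ are $O(\epsilon m_2)$. Since $m_2\le\|{\cal M}-zz^T\|$, this requires

$$
\epsilon\asymp1,\qquad |x_\alpha|,\ |y_\alpha|\lesssim\sqrt{m_2}. \tag{24}
$$

Double dominance is included, but no hierarchy between $x$ and $y$ is needed.

2) *Dirac pair in the solar sector.* The condition is

$$
|u_\alpha v_\beta|\lesssim m_2\,(T_\epsilon)_{\alpha\beta}. \tag{25}
$$

Conversely, assume (19), (23) and either (24) or (25). The bound on $[{\cal M}]$ follows from $m_2\lesssim sm_3$. In ${\cal A}$, the terms without $z$ are $O(m_2^2)$ and those containing $z_e$ are $O(sm_2m_3)$, so both are $O(\epsilon m_2m_3)$. The remaining terms obey (21) by (24) or (25). Both patterns are therefore robust.

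### 4.3 Inverted Hierarchical Spectrum

Here $\epsilon\asymp r$, and (19) gives $|{\cal M}_{e\mu}|\asymp|{\cal M}_{e\tau}|\asymp m_2$. The diagonal entries of $[{\cal M}]$ limit all contributions of a Majorana state to $O(\epsilon m_2)$. A Dirac pair is thus necessary.

After exchanging and rescaling its members, we may take $|u_e|\asymp|v_\mu|\asymp\sqrt{m_2}$. The bound on $[{\cal M}]$ makes $v_e$, $u_\mu$ and $u_\tau$ of order at most $\epsilon\sqrt{m_2}$. The size of ${\cal M}_{e\tau}$ then requires $|v_\tau|\asymp\sqrt{m_2}$.

Finally, ${\cal A}_{e\mu}$ and ${\cal A}_{e\tau}$ contain the monomials $u_eu_\mu v_\tau^2$, $u_eu_\tau v_\mu v_\tau$, $u_ev_\mu z_\tau^2$ and $u_ev_\tau z_\mu^2$. Each must be $O(sm_2^2)$. This leaves one pattern.

3) *Dirac pair in the atmospheric sector.*

$$
\begin{gathered}
|u_e|\asymp|v_\mu|\asymp|v_\tau|\asymp\sqrt{m_2},\qquad |v_e|\lesssim\epsilon\sqrt{m_2},\qquad |u_{\mu,\tau}|\lesssim s\sqrt{m_2},\\
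|z_e|^2\lesssim\epsilon\,m_2,\qquad |z_{\mu,\tau}|^2\lesssim s\,m_2 .
\end{gathered}\tag{26}
$$

Conversely, (19) and (26) give the bound on $[{\cal M}]$ directly. Term by term, $(u\times v)_e$ and $(u\times z)_e$ are $O(sm_2)$, while $(v\times z)_e$ and $u\times z$ are $O(\sqrt s\,m_2)$. This gives the bound on $[{\cal A}]$.

*For the two forms (22) and small $r$, the robust see-saws are exactly patterns 1), 2) and 3), subject to (19).* Any other form of $M$, including a pair with diagonal mass terms, is decided by (21).

## 5 The Measured Solar Splitting

The constants in (18) have not been evaluated. For numerical use, we compute exactly the first-order response of $m_\odot^2$ to the worst perturbation. It is the sum of the Barbieri–Giudice sensitivities [12],

$$
S=\sum_p|S_p|,\qquad \delta\ln m_\odot^2={\rm Re}\sum_pS_p\lambda_p ,
$$

where $p$ runs over the independent entries of $Y$ and $M$.

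Let $X_\alpha=m_2^2|U_{\alpha2}|^2-m_1^2|U_{\alpha1}|^2$, so that $\sum_\alpha X_\alpha=m_\odot^2$. Multiply $M$ by $1-\eta$ and the column $\alpha$ of $Y$ by $1+\eta\,{\rm sign}X_\alpha$. By (4), every see-saw satisfies

$$
S\ \ge\ 2+\frac4{m_\odot^2}\sum_\alpha|X_\alpha|\ \ge\ 6+8c_{13}^2\Big(\frac{m_1^2}{m_\odot^2}\cos2\theta_{12}-s_{12}^2\Big). \tag{27}
$$

The second inequality is an equality when $X_e\le0\le X_\mu,X_\tau$.

To see that (27) is sharp, take the second form in (22) with

$$
u,v=\big(\sqrt{m_2}\,\bar U_2\pm i\sqrt{m_1}\,\bar U_1\big)/\sqrt2,\qquad z=\sqrt{m_3}\,\bar U_3,
$$

where $U_i$ are the columns of $U$. Use $\delta m_i={\rm Re}(U_i^T\delta{\cal M}\,U_i)$. The mass of the pair has $S_p=-2$, and the state $z$ does not contribute. The couplings $u_\alpha$ and $v_\alpha$ have

$$
S_p=\frac{2(X_\alpha\pm Z_\alpha)}{m_\odot^2},\qquad Z_\alpha=i\sqrt{m_1m_2}\,\big(m_2\bar U_{\alpha1}U_{\alpha2}+m_1U_{\alpha1}\bar U_{\alpha2}\big).
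$$

If the Dirac phase $\delta$ is $0$ or $\pi$, and $\varphi=\pi$, then all $\bar U_{\alpha1}U_{\alpha2}$ are imaginary. In that case $Z_\alpha$ is real, and $|Z_\alpha|\le\frac12\sqrt{m_1m_2}\,(m_2-m_1)\le m_\odot^2/4$. The first inequality in (27) is then an equality whenever all $|X_\alpha|\ge m_\odot^2/4$.

We take representative values from the ranges of [1, 2]:

$$
m_\odot^2=7.5\times10^{-5}\,{\rm eV}^2,\quad m_@^2=2.5\times10^{-3}\,{\rm eV}^2,\quad s_{12}^2=0.31,\quad s^2=0.022,\quad s_{23}^2=0.55 .
$$

For $\delta=\pi$, the differences $|U_{\alpha2}|^2-|U_{\alpha1}|^2$ are $(-0.372,\ 0.303,\ 0.069)$. The conditions for both equalities in (27) then hold for every $m_1\ge2m_\odot$.

In the inverted ordering $m_1^2\ge m_@^2-m_\odot^2$. Minimizing over all see-saws, all phases and the lightest mass therefore gives

$$
S_{\min}\simeq100\qquad{\rm(iH)}. \tag{28}
$$

This should be compared with the value 6 forced by the overall scaling of ${\cal M}$. Requiring $S\le20$ selects the normal ordering with $m_1<21$ meV.

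## 6 Outlook and Conclusions

The least tuning of a see-saw with two large angles is fixed by low energy quantities through (18). Rescaling the three flavours already exposes it, and three right-handed neutrinos suffice to avoid any parametrically larger tuning. Conditions (19) identify the masses and mixings that admit a robust origin, and conditions (21) identify the matrices $Y$ and $M$ that provide one. For the simplest heavy mass matrices, the three patterns of [3] become a complete list, once the first is enlarged and the other two are restricted.

These results treat the entries of $Y$ and $M$ as independent in the charged lepton mass basis. Relations enforced by a non-abelian symmetry, or large rotations in the charged lepton sector [7, 8], lie outside this setting. Sensitivity is also only one measure of naturalness, and it does not ask whether small couplings are themselves plausible [13]. With these qualifications, (28) shows what a discovery of the inverted ordering would imply for the see-saw. Either one of those additional structures is present, or the parameters are adjusted at the percent level, whatever the number of right-handed neutrinos.
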